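# Bounds on the Nuclear Gluon from Open Heavy-Flavour Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nCTEQ26OHF fit found that a Crystal-Ball (CB) matrix element and a perturbative calculation of open heavy-flavour (OHF) production give compatible nuclear gluons. We derive the relation between the two methods for an arbitrary nuclear gluon, at forward rapidity and to leading logarithmic accuracy in $1/x$. At NLO, the rapidity dependence of the nuclear modification factor $R_{pA}$ can be inverted for the gluon in closed form. The CB method then has a calculable offset, which is controlled by the rapidity slope of $R_{pA}$. To all orders in the leading logarithms, and under monotonicity conditions on the scale dependence of the gluons, we prove two-sided bounds on gluon shadowing with optimal constants. They require neither a parametrization nor a tuned scale. No new fit is performed.

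## 1. Introduction

The parton content of a nucleus differs from that of its free nucleons, and the difference is encoded in nuclear parton distribution functions (nPDFs). In the global analyses EPPS21 [1], nNNPDF3.0 [2] and nCTEQ26 [3], heavy-flavour data supply the main constraint on the gluon at the lowest $x$. The nCTEQ analyses describe these data with a CB function fitted to proton-proton collisions [4, 5]. Wissmann et al. [6] replaced it by an SACOT calculation [7] with tuned scales, dropped the quarkonium data and obtained compatible nPDFs (see also [3]). This comparison of two fits leaves open which quantity controls the difference, and how much of the constraint is independent of the parametrization.

Several ingredients of an answer are known. The perturbative cross section has a long tail towards large nuclear $x$, which was studied numerically in [8, 9]. Such tails are described by high-energy factorization [10]. It has been applied analytically to the total heavy-quark cross section [11] and numerically to distributions [12]. The impact factor for a tagged quark is known in momentum space [13] and in Mellin space [14]. De Oliveira, Martin and Ryskin [15] determined numerically a scale that removes the tail in the presence of an ordering cut.

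Starting from the known impact factor, we obtain the NLO tail in elementary functions and prove a lower bound on it. We then solve for the gluon and for the CB offset, eqs. (11) and (12). Finally, we prove that the impact factor is monotonic over an explicit range, which gives the all-order bounds (14).

## 2. Crystal-Ball Setup

We consider a meson with transverse momentum $p_T$ and rapidity $y$ in the proton-going direction, and set $x=p_Te^{-y}/\sqrt{s_{NN}}$. For a target $h=p,A$, let $\sigma_h$ be the differential cross section per nucleon and $G_h=xg_h$ the gluon per nucleon. We define
$$R_{pA}=\sigma_A/\sigma_p,\qquad R_g=G_A/G_p .$$
Throughout we assume $p_T\ge 9m/4$, where $m$ is the quark mass. For $m=1.3$ GeV, this includes the whole range $p_T>3$ GeV retained in [5].

We work at leading twist and at leading logarithmic (LL$x$) accuracy, which keeps the terms $(\alpha_s\ln 1/x)^n$ relative to the Born term. Rescaling $x$ by a factor of order one is then a subleading effect. Logarithms of the projectile momentum fraction $x_1$ are not counted as large.

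The CB method uses gluon fusion with $2\to2$ kinematics and a squared matrix element equal to $\hat s$ times a fitted function of $p_T$ and $y$ [5]. Hence $d\hat\sigma/d\hat t\propto1/\hat s$, and target momentum fractions far above $x$ are power suppressed. The fitted function cancels in the ratio, so at LL$x$ the method returns
$$R_g^{\rm CB}(x,\mu_0)=R_{pA},\tag{1}$$
where $\mu_0^2=p_T^2+4M_D^2$ in [5].

## 3. pQCD Setup

A projectile gluon produces a heavy quark with momentum fraction $z$ and transverse momentum $\mathbf p$, by absorbing a target gluon with transverse momentum $\mathbf k$. We use $N=3$, $C_F=4/3$ and
$$m_T^2=p^2+m^2,\quad u=\frac{k^2}{m_T^2},\quad \epsilon=\frac{m^2}{m_T^2},\quad \bar\epsilon=1-\epsilon,\quad \eta=\epsilon\bar\epsilon,\quad \bar z=1-z,\quad P=z^2+\bar z^2 .$$

We take two results from the literature. The first is the LL$x$ factorization formula [10, 12–14],
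$$\frac{d\sigma_h}{dy\,dp^2}=\frac{\pi\alpha_s^2}{8m_T^4}\int dz\,G_p(x_1)\int_{k\ge0}w(z,u)\,dG_h(x,k),\qquad x_1=\frac{m_Te^y}{z\sqrt{s_{NN}}},\tag{2}$$
$$w=\frac{m_T^2}{u}\Big\langle\frac N2\big[\Phi(\mathbf p-\mathbf k,\mathbf p-z\mathbf k)+\Phi(\mathbf p,\mathbf p-z\mathbf k)\big]-\frac1{2N}\Phi(\mathbf p,\mathbf p-\mathbf k)\Big\rangle .$$
The brackets denote the azimuthal average. With $D_a=\mathbf a^2+m^2$,
$$\Phi(\mathbf a,\mathbf b)=P\Big|\frac{\mathbf a}{D_a}-\frac{\mathbf b}{D_b}\Big|^2+m^2\Big(\frac1{D_a}-\frac1{D_b}\Big)^2=P\frac{(\mathbf a-\mathbf b)^2}{D_aD_b}+2z\bar z\,m^2\Big(\frac1{D_a}-\frac1{D_b}\Big)^2 .$$
Since $\sqrt\Phi$ obeys the triangle inequality, $w\ge0$. The measure $dG_h$ is the unintegrated gluon. At leading twist, all gluons below an input scale $Q_0$ are placed at $k=0$.

The second result is that $G_h$ agrees with the $\overline{\rm MS}$ gluon up to relative order $(\alpha_s\ln1/x)^3$ [10–12]. To first order in $\bar\alpha=N\alpha_s/\pi$,
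$$G_h(x,k)=G_h(x,\mu)+\bar\alpha\,I_h\ln\frac{k^2}{\mu^2},\qquad I_h=\int_x^1\frac{dx'}{x'}\Big[G_h+\frac{C_F}{N}\Sigma_h\Big](x',\mu),\tag{3}$$
where $\Sigma_h$ is the quark-singlet momentum density.

Fragmentation superposes eq. (2) at $p=p_T/\zeta\ge p_T$, with non-negative weights that do not depend on the target. The SACOT scheme adds a charm PDF and a gluon fragmentation function, and subtracts their first-order expansions [7]. Counting both as $O(\alpha_s)$, it agrees with eq. (2) through $O(\alpha_s^3)$. At LL$x$, the added channels are gluon-exchange scatterings with $k=p_T/\zeta$.

To carry out the azimuthal average, define
$$\chi(\mathbf k)=\frac{m_T^2}{D_{\mathbf p-\mathbf k}},\qquad c=1-2\epsilon,\qquad s(u)=\sqrt{1-2cu+u^2},\qquad v=\frac1s .$$
Then $\langle\chi\rangle=v$ and $\langle\chi^2\rangle=q\equiv(1+u)v^3$. The identity $D_{\mathbf p-z\mathbf k}-zD_{\mathbf p-\mathbf k}=\bar z\,m_T^2(1-zu)$ gives
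$$g\equiv\langle\chi(\mathbf k)\chi(z\mathbf k)\rangle=\frac{v(u)-zv(z^2u)}{\bar z(1-zu)},\qquad f_z\equiv\frac{\langle[\chi(\mathbf k)-\chi(z\mathbf k)]^2\rangle}{u}=\frac{q(u)+q(z^2u)-2g}{u}.$$
Therefore
$$w=\tfrac32\big(PU+2z\bar z\epsilon V\big),\qquad U=\bar z^2g+z^2v(z^2u)-\tfrac19v,\qquad V=f_z+z^2f_0(z^2u)-\tfrac19f_0 .\tag{4}$$
At $u=0$ this is the Born matrix element, $w_0=(C_F-Nz\bar z)(P+4z\bar z\eta)$.

## 4. NLO Results

### The high-energy tail

Inserting eq. (3) into eq. (2) and integrating by parts gives
$$\sigma_h\propto G_h(x,\mu)+\bar\alpha\,T\,I_h(x,\mu).\tag{5}$$
Here $T$ is the Born-weighted average over $z$ and $\zeta$ of $w_1/w_0+\ln(m_T^2/\mu^2)$, and
$$w_1=\int_0^\infty\frac{du}{u}\big[w-w_0\,\Theta(1-u)\big].$$
Appendix A evaluates this integral:
$$w_1=w_0L+Nz\bar z\,\Omega,\tag{6}$$
$$\Omega=P\Big(\frac\Lambda\rho+\ln z\Big)+1+z^2-\frac{4\epsilon z^2\Lambda}{\bar z\rho}-2\eta J+\Big(z^2-\frac1{N^2}\Big)(1-6\eta)-(P+4z\bar z\eta)\frac{z\ln z}{\bar z},$$
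where
$$L=\ln\frac1\epsilon,\quad \rho=\sqrt{\bar z^2+4\epsilon z},\quad \Lambda=\ln\frac{\rho+\bar z}{\rho-\bar z},\quad J=3-2z+3z^2+\frac{2z^2(3-z)\ln z}{\bar z}.$$

Equation (6) passes two independent checks. First, for $m\to0$ the coefficient of $L$ is $P(C_F+Nz^2)$, which reproduces the SACOT subtractions for flavour excitation and gluon fragmentation. Second, integration over the quark transverse momentum gives
$$\int_0^1d\epsilon\,(w_1+w_0L)=2(C_F-Nz\bar z)\big(P+\tfrac59z\bar z\big)-N\big(P+\tfrac23z\bar z\big)\big(z^2\ln z+\bar z^2\ln\bar z\big).$$
The integral of this over $z$ is $154N/225-41/(54N)$. This is the high-energy limit of the total NLO cross section [16], as given in eq. (3.17) of [11].

We next show that $\Omega>0$. In our range $\epsilon\le1/6$ and $\eta\le5/36$. Four estimates suffice.

1. We have $\rho\le1$, $\rho/(2\sqrt\epsilon)\ge1-\bar z/2$ and $1/(2\sqrt\epsilon)>1.2$. Hence
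$$\frac\Lambda\rho+\ln z\ge2\ln\frac{\rho+\bar z}{2\sqrt\epsilon}\ge2\ln(1+0.7\bar z)\ge\bar z .$$
2. With $\beta=\bar z/\rho$, the inequality $(1-\beta^2)\,{\rm artanh}\,\beta\le\beta$ gives $4\epsilon z^2\Lambda/(\bar z\rho)\le2z$.
3. The inequality $\ln z\le-2\bar z/(1+z)$ gives $J\le\bar z^2(3+7z)/(1+z)\le5\bar z^2$.
4. The last term of $\Omega$, including its sign, is at least $zP$.

Adding them and using $P\ge1/2$, we find
$$\Omega\ge P+\bar z^2(1-10\eta)+z^2(1-6\eta)-\tfrac19\ge P(2-10\eta)-\tfrac19\ge\tfrac7{36}.$$
Thus, for every non-negative projectile gluon and fragmentation function,
$$T>\ln\frac{(p_T^2+m^2)^2}{m^2\mu^2}.\tag{7}$$

No factorization scale below $(p_T^2+m^2)/m$ can therefore remove the tail that the CB method omits. At $p_T=3$ GeV this threshold is 8.2 GeV. The CB scale is 4.8 GeV and the tuned scale of [6] is 2.4 GeV, so $T>1.0$ and $T>2.4$ respectively. Both bounds grow with $p_T$.

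The much lower scale $0.85\,m_T$ of [15] was obtained with a cut on $k$. That cut is not part of the $\overline{\rm MS}$ coefficient functions used in global fits.

### Solving for the gluon

Define
$$\bar R=\frac{I_A}{I_p},\qquad \lambda=\frac{G_p}{I_p},\qquad K=1+\frac{\bar\alpha T}{\lambda}.\tag{8}$$
Both $\lambda$ and $K$ are proton quantities. For $G_p\propto x^{-\lambda}$ at small $x$, $\lambda$ is the exponent. The factor $K$ is the ratio of the NLO to the Born cross section, and eq. (7) gives $K>1$ at the scales above. Equation (5) becomes
$$R_{pA}=\frac1K\,R_g+\Big(1-\frac1K\Big)\bar R .\tag{9}$$

At fixed $p_T$ and $\mu$, the variable $Y=\ln(1/x)$ differs from $y$ by a constant. The small-$x$ quark sea is subleading at LL$x$, so $dI_h/dY=G_h$. Hence
$$\frac{d\bar R}{dY}=\lambda(R_g-\bar R)=\lambda K(R_{pA}-\bar R).\tag{10}$$
Let $Y_0$ be the start of the measured range, and write $\Gamma(Y')=\int_{Y'}^Y\lambda K\,dY''$. Solving eq. (10) and inserting the result into eq. (9) gives
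$$R_g(Y)=KR_{pA}(Y)-(K-1)\Big[e^{-\Gamma(Y_0)}\bar R(Y_0)+\int_{Y_0}^YdY'\,e^{-\Gamma(Y')}(\lambda KR_{pA})(Y')\Big].\tag{11}$$

Given the proton baseline, the OHF data thus determine the nuclear gluon point by point, up to the single number $\bar R(Y_0)$. This number contains all nuclear partons at larger $x$, and its weight decays at the rate $\lambda K=\lambda+\bar\alpha T$ per unit of rapidity.

The inversion is also stable. The weights in the bracket are positive and sum to one, so an error of at most $\delta$ in $R_{pA}$ changes $R_g$ by at most $(2K-1)\delta$.

We now set $\mu=\mu_0$, integrate by parts and compare with eq. (1):
$$R_g^{\rm CB}-R_g=(K-1)\Big[e^{-\Gamma(Y_0)}(\bar R-R_{pA})(Y_0)-\int_{Y_0}^YdY'\,e^{-\Gamma(Y')}\frac{dR_{pA}}{dY'}\Big].\tag{12}$$
This fixes the sign and the size of the difference between the methods.

- If $R_{pA}$ falls with rapidity and $\bar R\ge R_{pA}$ at $Y_0$, the CB method underestimates shadowing.
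- Apart from the decaying boundary term, the offset is at most $(K-1)\sup\big[|dR_{pA}/dy|/(\lambda K)\big]$ in magnitude.

For constant $\lambda$, $K$ and slope, the offset tends to
$$R_g^{\rm CB}-R_g=-\Big(1-\frac1K\Big)\frac1\lambda\frac{dR_{pA}}{dy}.\tag{13}$$
It stays below $|dR_{pA}/dy|/\lambda$ however large the NLO correction is. The CB method can therefore omit the mechanism that produces most of the cross section and still return nearly the same gluon. As an illustration with assumed inputs, $K=3$, $\lambda=0.3$ and a slope of $-0.02$ give an offset of $0.044$.

At fixed $\mu$, the renormalization scale and the fragmentation function enter eq. (11) only through $K$. Equation (9) also shows that $R_{pA}$ grows with $K$ when $\bar R>R_g$. This agrees qualitatively with [9], where the GM-VFNS gives both a larger cross section and a larger $R_{pA}$ than POWHEG.

## 5. All-Order Results

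The truncation in eq. (5) leaves a higher-order dependence on $\mu$, which need not be small when $T$ is large. We avoid it by returning to eq. (2), which contains no factorization scale for the target. After fragmentation it reads
$$\sigma_h=\int_{k\ge0}W(k)\,dG_h(x,k),\qquad W\ge0 .$$

Appendix B proves that $w$ is non-decreasing in $k$ on $[0,p-m]$, for every $z$ and every $p\ge9m/4$. The proof keeps the full mass dependence and the negative $1/N$ term. It follows that $W$ is non-decreasing on $[0,p_T-m]$ for any non-negative projectile gluon and fragmentation function.

Assume that $G_p(x,k)$ is positive and non-decreasing in $k$, and that at the given $x$:

- **(a)** the ratio $R_g(x,k)$ is non-decreasing in $k$;
- **(b)** the deficit $\Delta=G_p-G_A$ is non-negative and non-decreasing in $k$.

These conditions say that evolution dilutes shadowing without reducing the number of missing gluons. Under eq. (3) they amount to $R_g\le\bar R\le1$. Then, for every $Q_0\le\mu\le p_T-m$,
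$$\boxed{\;1-R_{pA}\;\le\;1-R_g(x,\mu)\;\le\;\mathcal K\,(1-R_{pA})\;}\qquad \mathcal K=\frac{\sigma_p}{W(0)\,G_p(x,\mu)} .\tag{14}$$
The factor $\mathcal K$ is the ratio of the proton-proton cross section to its Born value, and contains no nuclear information.

To prove the first inequality, set $H(k)=G_p(x,k)\,[R_g(x,k)-R_g(x,\mu)]$. By (a), $H\le0$ below $\mu$ and $H(\mu)=0$. Above $\mu$, $H$ is a product of non-negative, non-decreasing functions, so $dH\ge0$. Integrating by parts on $[0,\mu]$, including the contribution at $k=0$, gives
$$\sigma_A-R_g(x,\mu)\,\sigma_p=\int W\,dH=-\int_0^\mu H\,dW+\int_\mu^\infty W\,dH\ge0 .$$
For the second inequality, (b) and the monotonicity of $W$ give
$$\sigma_p-\sigma_A=\int W\,d\Delta\ge W(0)\,\Delta(x,\mu).$$
Dividing both relations by $\sigma_p$ proves eq. (14).

Neither constant can be improved. A scale-independent ratio $R_g<1$ saturates the first inequality, and a scale-independent deficit $0<\Delta\le G_p(x,Q_0)$ saturates the second. Both examples satisfy (a) and (b).

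A single measurement of $R_{pA}<1$ thus implies at least as much gluon shadowing at every scale up to $p_T-m$, and at most $\mathcal K$ times as much.

The proof uses only $W\ge0$ above $\mu$. It therefore also covers the SACOT terms beyond $O(\alpha_s^3)$, which lie at $k\ge p_T$, provided that their weight after subtraction is non-negative. We do not prove this last condition.

## 6. Conclusion

We have turned the compatibility observed in [3, 6] into a relation that holds for any nuclear gluon. At NLO, the OHF data determine the gluon through eq. (11), up to one boundary value with exponentially decaying weight. The CB method differs from this result by eq. (12), which can be used to correct it. Under conditions (a) and (b), eq. (14) confines gluon shadowing to an optimal interval to all orders in the leading logarithms.

These results hold at leading twist, at forward rapidity and at LL$x$ accuracy. We have not bounded subleading logarithms, which may be sizeable at the LHC. The numerical effect on the nCTEQ26 gluon would have to be found in a new fit.

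## Appendix A. The NLO Integral

Let $M_j[F]$ be the limit of $\int_\delta^\infty F\,du/u^j$ for $\delta\to0$, after the terms in $1/\delta$ and $\ln\delta$ are dropped. Then $w_1=M_1[w]$. Rescaling $u$ gives
$$M_1[F(z^2u)]=M_1[F]-2F(0)\ln z,\qquad M_2[F(z^2u)]=z^2\big(M_2[F]-2F'(0)\ln z\big).$$

From $\int du/(us)=-\ln[(1-cu+s)/u]$ and $(s/u)'=(cu-1)/(u^2s)$ we obtain
$$M_1[v]=L,\qquad M_2[v]=cL-1-c .$$
Using $v^3=v+u(2c-u)v^3$ and $\int_0^\infty v^3du=\int_0^\infty uv^3du=1/(1-c)$, we then find
$$M_2[q]=(3c+1)L-5(1+c)+1/\epsilon,\qquad q'(0)=3c+1 .$$

For $g$ we need one principal value. With $u_0=1/z$ and $s_0=\rho/z$,
$$\mathrm{PV}\!\int_0^\infty\frac{du}{(u_0-u)s}=\frac1{s_0}\left[\ln\left|\frac{s_0s+1-c(u+u_0)+uu_0}{u-u_0}\right|\right]_0^\infty=\frac z\rho\ln\frac{\rho+1-cz}{z(\rho+z-c)}=\frac{z\Lambda}{\rho}.$$
The last step uses $2cz=1+z^2-\rho^2$.

Now split $1/[u(1-zu)]=1/u+1/(u_0-u)$. The substitution $u\to1/(z^2u)$ shows that the two terms in the numerator of $g$ contribute equal principal values. Hence
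$$M_1[g]=L+\frac{2z}{\bar z}\Big(\ln z+\frac\Lambda\rho\Big).$$
The identity $g=[v(u)-zv(z^2u)]/\bar z+zug$ gives
$$M_2[g]=(1+z+z^2)(cL-1-c)+\frac{2cz^3\ln z}{\bar z}+zM_1[g].$$
Combining these results,
$$M_1[f_z]=M_2[q]+M_2[q(z^2u)]-2M_2[g]=2\bar\epsilon(\bar z^2L-J)+\frac{1+z^2}{\epsilon}-\frac{4z^2\Lambda}{\bar z\rho}.$$
Likewise $M_1[f_0]=M_2[q]-2M_2[v]=2\bar\epsilon(L-3)+1/\epsilon$, and $f_0(0)=2\bar\epsilon$. Inserting these moments into eq. (4) yields eq. (6).

## Appendix B. Monotonicity of the Impact Factor

Set $m_T=1$, let primes denote $d/du$, and put $t=1-m/p\in[5/9,1)$. Then $\epsilon=\bar\epsilon(1-t)^2$ and $c=\bar\epsilon\,t(2-t)$, and the range $k\le p-m$ is $u\le\bar\epsilon t^2$. Since $s^2=(c-u)^2+4\eta$, in this range
$$c-u\ge2\bar\epsilon\,t(1-t),\qquad s^2\ge4\eta(1+t^2),\qquad \frac{(c-u)^2}{s^2}\ge\frac{t^2}{1+t^2}.\tag{B1}$$
In particular, $v'=(c-u)/s^3>0$.

**Step 1: $U'\ge\frac{29}{144}v'$.** Let $s_z=s(z^2u)$, $\omega=zs/s_z\le z$ and $\theta=\bar z/(1-zu)\ge\bar z$. The identity $s_z^2-z^2s^2=(1-z^2)(1-z^2u^2)$ gives
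$$g=\frac{(1+z)(1+zu)}{s\,s_z(s_z+zs)},\qquad \bar z^2g=\frac{\theta(1-\omega)}{s}.$$
Differentiate the first form, use $c-z^2u\ge c-u$ and drop the positive derivative of the numerator. This gives $g'/g\ge(c-u)(1+\omega+\omega^2)/s^2$. Similarly, $(z^2/s_z)'\ge z\omega^3v'$. Therefore
$$U'\ge\big(\kappa-\tfrac19\big)v',\qquad \kappa=\theta(1-\omega^3)+z\omega^3 .$$
It remains to show that $\kappa\ge5/16$.

- If $\theta\ge1/3$ and $z\ge1/3$, then $\kappa\ge1/3$.
- If $z<1/3$, then $\theta>2/3$ and $\omega<1/3$, so $\kappa>1/2$.
- If $\theta<1/3$, the identity above and $s_z\ge1-z^2u$ give
$$\omega\ge\frac{z(1-u)}{1-z^2u}=\frac{1-\theta}{z+\theta}\ge1-2\theta .$$
Also $z-\theta\ge1-2\theta$. Hence $\kappa\ge\theta+(1-2\theta)^4\ge5/16$, with the minimum at $\theta=1/4$.

**Step 2: $f_z$ is non-decreasing for $0\le z<1$.** The azimuthal Fourier coefficients of $\chi$ are $\chi_n=r^{|n|}/s$, with $r^2=(1+u-s)/(1+u+s)$. By Parseval's identity,
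$$f_z=\sum_n\Big[\int_z^1d\tau\,\frac{d\chi_n}{dk}(\tau k)\Big]^2 .$$
It suffices to show that each $\chi_n$ is non-decreasing and convex in $k$.

With $\partial=k\,d/dk$, define $b=\partial\ln r=(1-u)/s$ and $a=\partial\ln v=2u(c-u)/s^2$. Both are non-negative, so $\chi_n$ is non-decreasing. They satisfy
$$1-b^2=\frac{4\epsilon u}{s^2},\qquad \partial b=-\frac{(1-b^2)(1+a)}{b},\qquad \partial a=2a+2a^2-\frac{4u^2}{s^2}.$$
For $n\ge0$ it follows that
$$\frac{k^2}{\chi_n}\frac{d^2\chi_n}{dk^2}=\frac{2u}{s^2}\Big[c-3u+\frac{6u(c-u)^2}{s^2}\Big]+n(n-1)b^2+\frac nb\Big[a(3b^2-1)-(1-b^3)\Big].$$
By (B1), the first bracket is at least
$$\bar\epsilon\,\big[t(2-t)-3t^2(1-t^2)\big]\ge\bar\epsilon\,\big(\tfrac{65}{81}-\tfrac34\big)>0 .$$
For the second bracket, (B1) gives $b^2\ge1/(1+t^2)$, and we have $1-b^3\le\frac32(1-b^2)$. It is therefore at least
$$\frac{2u\,\bar\epsilon(1-t)}{s^2(1+t^2)}\big[4t-2-(1-t)^3\big]\ge0 .$$
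Thus every $\chi_n$ is convex.

**Step 3: $\epsilon f_0'\le\frac{74}{45}v'$.** Write
$$f_0=\frac{(v-1)^2}{u}+\frac{4\bar\epsilon\,v^3}{1+u+s}.$$
Since $1-u\le s\le1$, we have $0\le(v-1)/u\le v$. Since $|s'|\le1$, the denominator $1+u+s$ is non-decreasing and at least 2. With (B1),
$$\epsilon f_0'\le(2\epsilon v+6\eta v^2)\,v'\le\big(\tfrac49+\tfrac65\big)v' .$$

Step 2 implies $V'\ge-f_0'/9$. Combining the three steps in eq. (4) and using $P\ge2z\bar z$, we obtain
$$w'\ge\frac{v'}{6}\Big(\frac{29}{16}P-\frac{74}{45}\,2z\bar z\Big)>0 .$$
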